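\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\VV{{\mathbb V}}
\def\CD{{\mathcal D}}
\def\CA{{\mathcal A}}
\def\sd{{\mathsf d}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Optimal Bernstein inequalities on convex bodies and conic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y. Xu proved $L^p$ Bernstein inequalities for doubling weights on the conic surface, the solid cone and the triangle. We strengthen them and extend them to all convex bodies, with the optimal factor, for derivatives of every order and all $0<p\le\infty$. On these domains we determine, up to constants, the norm of an arbitrary differential operator on polynomials of degree $n$, from $L^p(\mu)$ to $L^q(\nu)$, for $\mu$ doubling and $\nu$ arbitrary. For first derivatives, we show that the optimal factor in $L^p(\mu)$ is that of the uniform norm on every compact set that carries a doubling measure $\mu$. We also compute this factor on nonconvex polygons.
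\end{abstract}

\maketitle

\section{Introduction}

A Bernstein inequality bounds a derivative of a polynomial, multiplied by a factor that reflects the shape of the domain, in terms of the polynomial itself. Such inequalities hold in $L^p$ for every doubling weight on the interval \cite{MT,E} and on the sphere \cite{Dai}. Xu \cite{X23} proved them on the conic surface and the solid cone,
$$
\VV_0^{d+1}=\{(x,t):\|x\|=t\le 1\},\qquad \VV^{d+1}=\{(x,t):\|x\|\le t\le 1\},
$$
where $x\in\RR^d$. Let $D_{i,j}=x_i\partial_{x_j}-x_j\partial_{x_i}$ and $\Phi=\sqrt{t^2-\|x\|^2}$. For a doubling weight $w$, $1\le p\le\infty$ and $\deg f\le n$, his results include
\begin{equation}\label{eq:Xu}
\big\|t^{-\ell/2}D_{i,j}^\ell f\big\|_{p,w}\le cn^\ell\|f\|_{p,w},\qquad
\big\|t^{-\ell/2}\Phi^\ell\partial_{x_j}^\ell f\big\|_{p,w}\le cn^\ell\|f\|_{p,w}
\end{equation}
for $\ell=1,2$, the second one on the solid cone. He showed that the first inequality fails in general for $\ell\ge3$, left the second open for $\ell\ge 3$, and asked whether similar gains occur on other domains, such as polytopes.

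Later work has treated one domain at a time. Ge and Xu \cite{GX} covered the simplex for all orders and all doubling weights. Beberok and Xu \cite{BX} covered the ball for doubling weights that are even in each variable, and observed that the factors on both domains are those of Baran's pointwise inequality \cite{Ba}. There are $L^2$ results for Jacobi-type weights on parabolic domains \cite{X26} and on a trapezoid \cite{Be}. On wider classes of domains, there are unweighted tangential inequalities for $C^2$ boundaries \cite{DP1}, and inequalities with the isotropic factor $\sqrt{\operatorname{dist}(x,\partial\Omega)}$ for star-like Lipschitz domains and Jacobi-type weights \cite{K}.

We determine the optimal factor on every convex body $K$. Let $\CA$ be the set of affine functions $a$ with $0\le a\le1$ on $K$, and put
\begin{equation}\label{eq:N}
N_r(x,v)=\sup_{a\in\CA}\frac{|\partial_va|}{\sqrt{a(x)}+r},\quad r>0,\qquad N_0=\sup_{r>0}N_r .
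\end{equation}
Let $\mu$ be a doubling measure, $v(x)$ a field of directions and $g\ge0$. We prove that
$$
\|g^\ell\partial_v^\ell f\|_{p,\mu}\le cn^\ell\|f\|_{p,\mu}\quad\text{for all $n$ and all $f$ with }\deg f\le n
$$
holds if and only if $g(x)N_0(x,v(x))$ is essentially bounded. This answers both of Xu's questions, and it shows that the factors in \eqref{eq:Xu} can in general be enlarged. We also treat arbitrary differential operators, two different measures, and nonconvex sets.

The proofs use no orthogonal polynomials. They start from the work of Dubiner \cite{Du} and of Dai and Prymak \cite{DP2} on the uniform norm. On convex bodies, the description of the intrinsic distance and the doubling property of the volume (Lemma~\ref{lem:dist}) are theirs, as is the construction of localized polynomials that we adapt in Lemma~\ref{lem:needle}. Restricting polynomials to inscribed conics goes back to Sarantopoulos \cite{Sa}; see also \cite{KR,DP2}. The use of random signs for embedding theorems is due to Luecking \cite{Lu}.

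Section 2 contains the statements. The proofs are in Section 3 for compact sets, in Section 4 for convex bodies, and in Section 5 for cones and polygons. The letter $c$ stands for positive constants that may differ at each occurrence, and $c_d$ for those that depend only on the dimension. The notation $A\sim B$ means $c^{-1}B\le A\le cB$.

\section{Main results}

\subsection{Main results on compact sets}
Let $\Omega\subset\RR^d$ be compact. Let $\Pi_n$ be the space of real polynomials of total degree at most $n$, and $\|f\|_\Omega$ the uniform norm. The Dubiner distance of $\Omega$ is
$$
\sd(x,y)=\sup\left\{\tfrac1n|\arccos f(x)-\arccos f(y)|:\ n\ge1,\ f\in\Pi_n,\ \|f\|_\Omega\le1\right\}.
$$
It is a lower semicontinuous metric, bounded by $\pi$, and $\|x-y\|\le c_\Omega\sd(x,y)$. Its closed balls are denoted by $B(x,r)$. A finite Borel measure $\mu$ on $\Omega$ is \emph{doubling} if
$$
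0<\mu(B(x,2r))\le L\,\mu(B(x,r)),\qquad x\in\Omega,\ r>0.
$$
On the conic domains this agrees with the notion in \cite{X23}; see Theorem~\ref{thm:cone}. We write $\|\cdot\|_{p,\mu}$ for the $L^p(\mu)$ quasi-norm, and for the uniform norm if $p=\infty$.

An \emph{operator of order $\ell$} assigns to each polynomial $f$ a Borel function $\CD f$ on $\Omega$ such that, for each $x$, $\CD f(x)$ is a seminorm of the vector $(\partial^\alpha f(x))_{|\alpha|\le\ell}$. A linear differential operator $D$ with Borel coefficients is identified with $f\mapsto|Df|$. The best pointwise bound in the uniform norm is
$$
M_n(\CD,x)=\sup\{\CD f(x):f\in\Pi_n,\ \|f\|_\Omega\le1\}.
$$
The first theorem carries every such bound over to $L^p$.

\begin{thm}\label{thm:transfer}
Let $\mu$ be doubling on $\Omega$ and $0<p<\infty$. If $\CD$ has order $\ell$ and $M_{2n}(\CD,x)\le1$ on $\Omega$, then
$$
\|\CD f\|_{p,\mu}\le c\,(\ell+1)^\gamma\|f\|_{p,\mu},\qquad f\in\Pi_n,
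$$
where $c$ and $\gamma$ depend only on $p$ and $L$.
\end{thm}

For a Borel vector field $v$ on $\Omega$, let $\partial_v^\ell f(x)=\frac{d^\ell}{ds^\ell}f(x+sv(x))|_{s=0}$. A factor in front of the derivative can be absorbed in $v$. Let $A_\ell\in[0,\infty]$ be the least constant such that
\begin{equation}\label{eq:A}
\|\partial_v^\ell f\|_{p,\mu}\le A_\ell\, n^\ell\|f\|_{p,\mu}\qquad\text{for all }n\ge1,\ f\in\Pi_n .
\end{equation}
For a single vector $v$, define $F_\Omega(x,v)=\sup_{n\ge1}n^{-1}M_n(\partial_v,x)$.

\begin{thm}\label{thm:iff}
Let $0<p<\infty$, and let $A_*$ be the $\mu$-essential supremum of $F_\Omega(x,v(x))$.
\begin{enumerate}
\item[(i)] For every finite Borel measure $\mu$ and every $\ell\ge1$, $A_*^\ell\le c_p2^\ell A_\ell$.
\item[(ii)] If $\mu$ is doubling, then $A_1\sim A_*$, with constants depending only on $p$ and $L$.
\end{enumerate}
\end{thm}

Thus $1/F_\Omega$ is the optimal first-order factor for every doubling measure. Baran's inequality \cite{Ba} bounds $F_\Omega$ at interior points by a Dini derivative of the extremal function, so (ii) gives an $L^p$ form of that inequality.

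\subsection{Main results on convex bodies}
Let $K\subset\RR^d$ be compact and convex, with nonempty interior. For $r>0$, the function $N_r(x,\cdot)$ in \eqref{eq:N} is a norm. We measure all derivatives of order $\ell$ at once by
$$
|\nabla^\ell f(x)|_r=\max\{|\partial_v^\ell f(x)|:N_r(x,v)\le1\}.
$$

\begin{thm}\label{thm:convex}
Let $1\le\ell\le n$. For all $x\in K$ and $v\in\RR^d$,
\begin{equation}\label{eq:point}
\big(c_d^{-1}nN_{\ell/n}(x,v)\big)^\ell\le M_n(\partial_v^\ell,x)\le\big(c_d\,nN_{\ell/n}(x,v)\big)^\ell .
\end{equation}
If $\mu$ is doubling on $K$ and $0<p\le\infty$, then
\begin{equation}\label{eq:main}
\big\|\,|\nabla^\ell f|_{\ell/n}\big\|_{p,\mu}\le c\,(c_dn)^\ell\|f\|_{p,\mu},\qquad f\in\Pi_n,
\end{equation}
where $c$ depends only on $p$ and $L$. Moreover, $F_K\sim N_0$, and for $p<\infty$ the constant in \eqref{eq:A} satisfies
$$
A_\ell^{1/\ell}\sim\operatorname{ess\,sup}N_0(x,v(x)),
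$$
with constants depending only on $d$, $p$ and $L$.
\end{thm}

No regularity of $\partial K$ is assumed. The Lebesgue measure is doubling with $L\le c_d$, so for it the constants do not depend on $K$. For $d=1$, estimates of the type \eqref{eq:point}, uniform in $\ell$, go back to Konyagin \cite{Ko}.

The next theorem covers all operators and gives two-sided bounds for each degree. On $\VV_0^{d+1}$ we consider \emph{tangential} operators, those for which $\CD f=0$ whenever $f$ vanishes on $\VV_0^{d+1}$. For a given order $\ell$, put
$$
[f]_{x,n}=\sum_{k=0}^\ell n^{-k}|\nabla^kf(x)|_{1/n}.
$$

\begin{thm}\label{thm:two}
Let $\Omega=K$ be a convex body, or let $\Omega=\VV_0^{d+1}$ and $K=\VV^{d+1}$ with $d\ge2$. Let $\CD$ be an operator of order $\ell$ on $\Omega$, tangential in the second case, and let $n\ge\max\{\ell,1\}$. Then
\begin{equation}\label{eq:jet}
M_n(\CD,x)\sim M_{2n}(\CD,x)\sim\sup\{\CD f(x):f\in\Pi_\ell,\ [f]_{x,n}\le1\},
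\end{equation}
with constants depending only on $d$ and $\ell$.

Let $\mu$ be doubling, $\nu$ any Borel measure on $\Omega$, and $0<p,q<\infty$. Let $\Xi$ be a maximal $1/n$-separated subset of $\Omega$ and $B_\xi=B(\xi,1/n)$. Then, with $1/s=\max\{1/q-1/p,0\}$,
\begin{equation}\label{eq:two}
\sup_{f\in\Pi_n}\frac{\|\CD f\|_{q,\nu}}{\|f\|_{p,\mu}}\sim
\left\|\left(\frac{\|\mathbf 1_{B_\xi}M_n(\CD,\cdot)\|_{q,\nu}}{\mu(B_\xi)^{1/p}}\right)_{\xi\in\Xi}\right\|_{l^s},
\end{equation}
with constants depending only on $d,\ell,p,q$ and $L$.
\end{thm}

For the identity operator and $p=q=2$, this describes Carleson measures, which were studied on smooth convex domains in \cite{AMO}.

\subsection{Main results on conic domains}
Let $D_t$ be the derivative along the generators, $(D_tf)(ty,t)=\frac d{dt}f(ty,t)$ for $t>0$. Put $\varphi=\sqrt{t(1-t)}$ and
$$
\lambda_{i,j}=\frac{n\sqrt{x_i^2+x_j^2}}{\sqrt t+n^{-1}},\qquad
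\Psi_j=\frac{\sqrt t\;\Phi}{\sqrt{\Phi^2+x_j^2}} .
$$
Quotients $0/0$ are taken to be $0$.

\begin{thm}\label{thm:cone}
Let $\Omega=\VV^{d+1}$ with $d\ge1$, or $\Omega=\VV_0^{d+1}$ with $d\ge2$. The Dubiner distance of $\Omega$ is equivalent to the distance used in \cite{X23}. For $n\ge\ell\ge1$,
\begin{equation}\label{eq:coneM}
M_n(D_t^\ell,\cdot)\sim\Big(\frac n{\varphi+n^{-1}}\Big)^\ell,\qquad
M_n(D_{i,j}^\ell,\cdot)\sim\lambda_{i,j}+\lambda_{i,j}^\ell .
\end{equation}
If $\mu$ is doubling, $0<p\le\infty$ and $f\in\Pi_n$, then
\begin{align}
\big\|(\varphi+n^{-1})^\ell D_t^\ell f\big\|_{p,\mu}&\le cn^\ell\|f\|_{p,\mu},\label{eq:c1}\\
\big\|(\lambda_{i,j}+\lambda_{i,j}^\ell)^{-1}D_{i,j}^\ell f\big\|_{p,\mu}&\le c\|f\|_{p,\mu}.\label{eq:c2}
\end{align}
On the solid cone, $F_\Omega(\cdot,(e_j,0))\sim1/\Psi_j$ in the interior, and
\begin{equation}\label{eq:c3}
\big\|(\Psi_j+n^{-1})^\ell\partial_{x_j}^\ell f\big\|_{p,\mu}\le cn^\ell\|f\|_{p,\mu}.
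\end{equation}
\end{thm}

Since $\Phi^2+x_j^2\le t^2$, we have $\Psi_j\ge\Phi/\sqrt t$. Hence \eqref{eq:c3} gives the second inequality of \eqref{eq:Xu} for every $\ell$.

Since $\lambda_{i,j}\le\min\{n\sqrt t,n^2t\}$, the bound \eqref{eq:c2} contains the first inequality of \eqref{eq:Xu}. For $\ell=1$ it replaces $t^{-1/2}$ by $\sqrt t/(x_i^2+x_j^2)^{1/2}$. For $\ell\ge3$, where \eqref{eq:Xu} fails, it gives
$$
\big\|(t^{\ell/2}+n^{2-\ell}t)^{-1}D_{i,j}^\ell f\big\|_{p,\mu}\le cn^\ell\|f\|_{p,\mu}.
$$

The remaining inequalities in the two main theorems of \cite{X23} also follow from \eqref{eq:c1}--\eqref{eq:c3}, with $\partial_t$ read as $D_t$. This reading is needed on the solid cone: for the $t$-derivative at fixed $x$, formula \eqref{eq:Ncone} shows that the optimal factor is $\sqrt{\min\{1-t,t-\|x\|\}}$.

\subsection{Bernstein inequality on polytopes and polygons}

\begin{cor}\label{cor:polytope}
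Let $K=\{a_1\ge0,\dots,a_m\ge0\}$ be a convex polytope, where the affine functions $a_i$ define its facets. For a fixed $v\ne0$, let
$$
\phi_v(x)=\min\{\sqrt{a_i(x)}:\partial_va_i\ne0\}.
$$
If $\mu$ is doubling, $0<p\le\infty$ and $\ell\ge1$, then
$$
\|(\phi_v+n^{-1})^\ell\partial_v^\ell f\|_{p,\mu}\le cn^\ell\|f\|_{p,\mu},\qquad f\in\Pi_n .
$$
For $p<\infty$, any $g\ge0$ that satisfies $\|g^\ell\partial_v^\ell f\|_{p,\mu}\le cn^\ell\|f\|_{p,\mu}$ for all $n$ and $f\in\Pi_n$ obeys $g\le c'\phi_v$ almost everywhere.
\end{cor}

On the triangle and the simplex, $\phi_v$ is equivalent to the factors in \cite{X23,GX}, which are therefore optimal. At a reentrant vertex, one whose interior angle exceeds $\pi$, the behavior is different.

\begin{thm}\label{thm:polygon}
Let $\Omega\subset\RR^2$ be a closed simple nonconvex polygon, with edges $e$ and unit normals $\nu_e$. Let $\varrho(x)$ be the distance from $x$ to the nearest reentrant vertex. Then the area is a doubling measure on $\Omega$, and at interior points
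$$
F_\Omega(x,v)\sim\|v\|+\sum_e|\la\nu_e,v\ra|\sqrt{\frac{\varrho(x)}{\operatorname{dist}(x,e)}} .
$$
\end{thm}

By Theorem~\ref{thm:iff}, the reciprocal of this expression is the optimal first-order factor in $L^p$. Near a reentrant vertex it improves the usual factor $\sqrt{\operatorname{dist}(x,\partial\Omega)}$ by the unbounded amount $\varrho(x)^{-1/2}$.

We do not compute $F_\Omega$ for nonconvex polytopes in dimension $d\ge3$. Nor do we determine the best constants $c_d$, or decide which nondoubling measures satisfy \eqref{eq:main}.

\section{Bernstein inequalities on compact sets}

\subsection{Localized polynomials}
The definition of $\sd$ gives
\begin{equation}\label{eq:lip}
|f(x)-f(y)|\le n\,\sd(x,y)\|f\|_\Omega,\qquad f\in\Pi_n .
\end{equation}

\begin{lem}\label{lem:sep}
For distinct $x,y\in\Omega$ there is a polynomial $P$ of degree at most $8\pi/\sd(x,y)$ with $0\le P\le1$ on $\Omega$, $P(x)=1$ and $P(y)\le15/16$. Consequently, if $|f(x)-f(y)|\le An\|f\|_\Omega$ for all $n$ and $f\in\Pi_n$, then $\sd(x,y)\le128\pi A$.
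\end{lem}

\begin{proof}
Choose $f\in\Pi_n$ with $\|f\|_\Omega\le1$ such that $\theta=\arccos f$ satisfies $\delta:=|\theta(x)-\theta(y)|\ge n\sd(x,y)/2$. Let $m=\lceil2\pi/\delta\rceil$ and
$$
J(u)=\Big(\frac{\sin(mu/2)}{m\sin(u/2)}\Big)^2,\qquad g=J(\theta-\theta(x))+J(\theta+\theta(x)).
$$
Then $g$ is a polynomial in $f$ of degree less than $m$, so $\deg g\le4\pi/\sd(x,y)$. Also $0\le g\le2$ on $\Omega$ and $g(x)\ge1$. Both numbers $\theta(y)\pm\theta(x)$ are at distance at least $\delta$ from $2\pi\mathbb Z$, so $g(y)\le2\pi^2/(m\delta)^2\le1/2$. Take $P=1-(g-g(x))^2/4$. The last assertion follows by taking $f=P$.
\end{proof}

Let $\mu$ be doubling. Comparing measures shows that an $r$-separated subset of a ball of radius $2^jr$ has at most $cL^j$ points. Put
$$
\omega_n(x,y)=1+n\,\sd(x,y),\qquad\sigma=1+\log_2L .
$$
Summing over dyadic annuli gives, for every $1/n$-separated set $\Xi$,
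\begin{equation}\label{eq:schur}
\int_\Omega\omega_n(x,y)^{-\sigma}d\mu(y)\le c\,\mu(B(x,1/n)),\qquad\sum_{\xi\in\Xi}\omega_n(\xi,y)^{-\sigma}\le c .
\end{equation}

\begin{lem}\label{lem:needle}
For $x\in\Omega$, real $m\ge0$ and $\beta>0$, there is a polynomial $P$ of degree at most $m$ with $P(x)=1$ and
$$
0\le P(y)\le\min\{1,c\,\omega_m(x,y)^{-\beta}\},\qquad y\in\Omega,
$$
where $c$ depends only on $\beta$ and $L$.
\end{lem}

\begin{proof}
We may assume $m>0$. For $R>0$ and $j\ge0$, let
$$
E_j=\{y\in\Omega:2^jR<\sd(x,y)\le2^{j+1}R\}.
$$
Only finitely many $E_j$ are nonempty. For $y\in E_j$, the polynomial $P_y$ of Lemma~\ref{lem:sep} has degree at most $8\pi/(2^jR)$. By \eqref{eq:lip}, $P_y\le31/32$ on $B(y,2^jR/(256\pi))$. These balls cover $E_j$ as $y$ ranges over a set $Y_j\subset E_j$ with at most $H=H(L)$ points.

Choose an integer $k$ with $(31/32)^k\le2^{-\beta}$, and put
$$
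P=\prod_{j\ge0}\prod_{y\in Y_j}P_y^{k(j+1)} .
$$
Its degree is at most $32\pi Hk/R$, which equals $m$ for a suitable $R$. On $E_j$ we have $P\le2^{-\beta(j+1)}\le(R/\sd(x,\cdot))^\beta$, and $0\le P\le1$ on all of $\Omega$.
\end{proof}

\subsection{Proof of main results}
For $0<p<\infty$, define
$$
I_nf(x)=\left(\int_\Omega|f(z)|^p\,\omega_n(x,z)^{-\sigma}\frac{d\mu(z)}{\mu(B(z,1/n))}\right)^{1/p}.
$$
By Fubini's theorem and \eqref{eq:schur}, $\|I_nf\|_{p,\mu}\le c\|f\|_{p,\mu}$. Theorem~\ref{thm:transfer} is therefore a consequence of the following pointwise estimate.

\begin{prop}\label{prop:point}
If $\CD$ has order $\ell$, $M_{2n}(\CD,x)<\infty$ and $f\in\Pi_n$, then
$$
\CD f(x)\le c\,(\ell+1)^{1+\sigma/p}M_{2n}(\CD,x)\,I_nf(x).
$$
\end{prop}

\begin{proof}
Take $P$ from Lemma~\ref{lem:needle} with $m=n/(\ell+1)$ and $\beta=\sigma/p$. Put $Q=1-(1-P)^{\ell+1}\in\Pi_n$. On $\Omega$,
$$
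0\le Q\le(\ell+1)P\le c\,(\ell+1)^{1+\beta}\omega_n(x,\cdot)^{-\beta}.
$$
The polynomials $f$ and $g=fQ\in\Pi_{2n}$ have the same derivatives up to order $\ell$ at $x$. Hence $\CD f(x)\le M_{2n}(\CD,x)\|g\|_\Omega$.

Let $|g|$ attain its maximum on $\Omega$ at $y$, and let $B=B(y,1/(4n))$. For $z\in B$ we have $|g(z)|\ge\|g\|_\Omega/2$ by \eqref{eq:lip}, and $\mu(B(z,1/n))\le L^3\mu(B)$. Therefore
$$
\|g\|_\Omega^p\le2^pL^3\int_B|f(z)|^pQ(z)^p\frac{d\mu(z)}{\mu(B(z,1/n))}.
$$
Inserting the bound for $Q$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
For (i), assume $A_\ell<\infty$. Fix $u\in\Pi_k$ with $\|u\|_\Omega\le1$, and put $\theta=\arccos(u/2)$, which is smooth near $\Omega$. For a polynomial $P$, the function $f_m=P\cos m\theta$ is a polynomial of degree at most $mk+\deg P$, and $|f_m|\le|P|$ on $\Omega$. Uniformly on $E=\{x:\|v(x)\|\le R\}$,
$$
\partial_v^\ell f_m=P\,(m\,\partial_v\theta)^\ell\cos(m\theta+\ell\pi/2)+O(m^{\ell-1}).
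$$
For any $\psi$ we have $|\cos\psi|+|\cos(\psi+\theta)|\ge\sin\theta\ge1/2$. Applying \eqref{eq:A} to $f_m$ and $f_{m+1}$ and letting $m\to\infty$, we obtain
$$
\|\mathbf 1_EP\,(\partial_v\theta)^\ell\|_{p,\mu}\le c_pA_\ell k^\ell\|P\|_{p,\mu}.
$$
By the Weierstrass theorem this holds for all continuous $P$. Hence $|\partial_v\theta|^\ell\le c_pA_\ell k^\ell$ almost everywhere on $E$. Now use $|\partial_vu|\le2|\partial_v\theta|$, let $R\to\infty$, and take the supremum over $k$ and a countable dense set of $u$.

For (ii), one bound is given by (i). For the other, let $A>A_*$ and apply Theorem~\ref{thm:transfer} to $|\partial_vf|/(2nA)$, after setting $v=0$ on a null set.
\end{proof}

\section{Bernstein inequalities on convex bodies}

\subsection{Auxiliary inequalities}
Let $\rho(x,y)=\sup_{a\in\CA}|\sqrt{a(x)}-\sqrt{a(y)}|$. Write $\rho=\rho(x,y)$. Directly from \eqref{eq:N}, for $0<r\le R$,
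\begin{gather}
N_R\le N_r\le(R/r)N_R,\label{eq:N1}\\
N_r(y,v)\le(1+\rho/r)N_r(x,v),\qquad N_r(x,y-x)\le\rho\,(2+\rho/r).\label{eq:N2}
\end{gather}
The key estimate bounds the growth of a polynomial on a complex line.

\begin{lem}\label{lem:growth}
Let $x\in K$, $0<r\le1$ and $N_r(x,v)\le1$. For $f\in\Pi_n$ and $z\in\mathbb C$,
$$
|f(x+zv)|\le e^{32(d+1)n(|z|+r)}\|f\|_K .
$$
\end{lem}

\begin{proof}
Let $\|f\|_K=1$, $\kappa=1/(d+1)$ and $r_0=\sqrt{\kappa/8}$. Suppose first that $r\le r_0$. Let $o$ be the centroid of $K$. If $a\in\CA$ and $\max_Ka=1$, then $a(o)\ge\kappa$, by a classical property of the centroid. For real $\zeta$ and $0\le\tau\le1/2$, it follows that
$$
a\big(x+\zeta v+\tau(o-x)\big)\ge\tfrac12a(x)-|\zeta|\big(\sqrt{a(x)}+r\big)+\kappa\tau\ge\kappa\tau-\zeta^2-r^2 .
$$
The inequalities $a\ge0$ define $K$. Hence
$$
g(\zeta,\eta)=f\big(x+\zeta v+\kappa^{-1}(\zeta^2+r^2+\eta)(o-x)\big)
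$$
is bounded by $1$ on $[-r_0,r_0]\times[0,2r_0^2]$. It has degree at most $2n$ in $\zeta$ and at most $n$ in $\eta$.

A polynomial of degree $m$ that is bounded by $1$ on $[-1,1]$ is bounded at $w=\cos\psi\in\mathbb C$ by $e^{m|\operatorname{Im}\psi|}$, and $|\operatorname{Im}\psi|\le\min\{|w|,\sqrt{2|1+w|}\}$. Applying this in each variable gives
$$
|g(\zeta,\eta)|\le\exp\big(nr_0^{-1}(2|\zeta|+\sqrt{2|\eta|})\big),\qquad\zeta,\eta\in\mathbb C .
$$
Since $f(x+zv)=g(z,-z^2-r^2)$, we get $|f(x+zv)|\le e^{4n(|z|+r)/r_0}$.

If $r>r_0$, then $N_{r_0}(x,r_0v)\le1$ by \eqref{eq:N1}. Apply the first case with $r_0$, $r_0v$ and $z/r_0$ in place of $r$, $v$ and $z$.
\end{proof}

Cauchy's estimate on the circle $|z|=r$ now gives
\begin{equation}\label{eq:cauchy}
|\nabla^kf(x)|_r\le k!\,r^{-k}e^{c_dnr}\|f\|_K,\qquad f\in\Pi_n,\ 0<r\le1,\ k\ge0 .
\end{equation}

\begin{lem}\label{lem:dist}
On $K$ we have $2\rho\le\sd\le c_d\rho$, and the Lebesgue measure is doubling with $L\le c_d$.
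\end{lem}

\begin{proof}
The identity $\arccos(1-2a)=2\arcsin\sqrt a$ gives $2\rho\le\sd$. For the other bound, by Lemma~\ref{lem:sep}, it suffices to show that $|f(x)-f(y)|\le c_dn\rho\|f\|_K$ for $f\in\Pi_n$. This is trivial if $n\rho\ge1$. Otherwise, every $z\in[x,y]$ satisfies $\rho(x,z)\le\rho$, so $N_{1/n}(z,y-x)\le6\rho$ by \eqref{eq:N2}. We then integrate \eqref{eq:cauchy}, with $k=1$ and $r=1/n$, along $[x,y]$.

Minkowski's inequality gives $\rho(x,x+\tau(y-x))\le\sqrt\tau\,\rho(x,y)$ for $0\le\tau\le1$. So a homothety with center $x$ and a ratio depending only on $d$ maps $B(x,2r)$ into $B(x,r)$.
\end{proof}

\begin{lem}\label{lem:h}
For $0\le\alpha\le1$ and $m\in\mathbb N$, there is a polynomial $h$ of one variable and of degree $m$ such that $|h|\le1$ on $[0,1]$, $h(\alpha^2)=0$ and $|h'(\alpha^2)|\ge\frac m{3(\alpha+1/m)}$.
\end{lem}

\begin{proof}
Let $T_m$ be the Chebyshev polynomial. If $\theta$ is an odd multiple of $\pi/(4m)$, then $T_m(1-2u)$ vanishes at $u=\sin^2\theta$, and its derivative there has modulus $2m/|\sin2\theta|$.

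If $\arcsin\alpha\ge\pi/(4m)$, take the largest such $\theta\le\arcsin\alpha$. Then $\theta\ge\alpha/3$, and $h(t)=T_m(1-2t\alpha^{-2}\sin^2\theta)$ satisfies $|h'(\alpha^2)|=m\alpha^{-2}\tan\theta\ge m/(3\alpha)$.

Otherwise take $\theta=\pi/(4m)$ and $h(t)=T_m(1-2\sin^2\theta-t+\alpha^2)$. Then $|h'(\alpha^2)|=m/\sin2\theta\ge2m^2/\pi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:convex}}
Taking $k=\ell$ and $r=\ell/n$ in \eqref{eq:cauchy}, we get
$$
|\nabla^\ell f(x)|_{\ell/n}\le(c_dn)^\ell\|f\|_K,\qquad f\in\Pi_{2n}.
$$
This gives the upper bound in \eqref{eq:point}, and \eqref{eq:main} for $p=\infty$. For $p<\infty$, apply Theorem~\ref{thm:transfer} and use $(\ell+1)^\gamma\le c\,2^\ell$.

For the lower bound, let $a\in\CA$. Take $h$ from Lemma~\ref{lem:h} with $\alpha=\sqrt{a(x)}$ and $m=\lfloor n/\ell\rfloor\ge n/(2\ell)$. Then $f=(h\circ a)^\ell\in\Pi_n$ satisfies $\|f\|_K\le1$ and
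$$
|\partial_v^\ell f(x)|=\ell!\,|h'(\alpha^2)\,\partial_va|^\ell\ge\Big(\frac n{12e}\cdot\frac{|\partial_va|}{\alpha+\ell/n}\Big)^\ell .
$$
Taking the supremum over $a$ proves \eqref{eq:point}. The case $\ell=1$ gives $F_K\sim N_0$. The upper bound for $A_\ell$ follows from \eqref{eq:main} and $N_{\ell/n}\le N_0$, and the lower bound from Theorem~\ref{thm:iff}(i). \qed

\subsection{Proof of Theorem~\ref{thm:two}}
We first relate the conic surface to the solid cone. Every $f\in\Pi_n$ is a sum of terms $t^k\|x\|^{2j}Y(x)$ with $Y$ homogeneous and harmonic. Replacing $\|x\|^2$ by $t^2$ gives $\tilde f\in\Pi_n$ that equals $f$ on $\VV_0^{d+1}$ and is harmonic in $x$. By the maximum principle,
\begin{equation}\label{eq:ext}
\|\tilde f\|_{\VV^{d+1}}=\|f\|_{\VV_0^{d+1}} .
\end{equation}
Thus the Dubiner distance of $\VV_0^{d+1}$ is the restriction of that of $\VV^{d+1}$. Likewise, for a tangential operator, $M_n(\CD,x)$ is the same whether $\|f\|_\Omega$ or $\|f\|_K$ is used.

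\emph{Test polynomials.} Fix $\xi\in\Omega$ and $\beta>0$. By John's theorem there is a linear map $S$ with $\|Sv\|\sim nN_{1/n}(\xi,v)$. Use the coordinates $u(y)=S(y-\xi)$. By \eqref{eq:N2} and Lemma~\ref{lem:dist},
$$
\|u(y)\|\le c\,\omega_n(\xi,y)^2,\qquad[f]_{x,n}\sim\sum_{|\alpha|\le\ell}|\partial_u^\alpha f(x)|\quad\text{for }x\in B_\xi .
$$
Apply Lemma~\ref{lem:needle} on $K$ at the point $\xi$, with $m=(n-\ell)/2$ and exponent $\beta+2\ell$. Since $\sd\le\pi$, we have $\omega_n\le c\,\omega_m$. The resulting polynomial $P$ therefore gives
\begin{equation}\label{eq:test}
\phi_{\xi,\alpha}=u^\alpha P\in\Pi_n,\qquad|\phi_{\xi,\alpha}|\le c\,\omega_n(\xi,\cdot)^{-\beta}\ \text{ on }K,\qquad|\alpha|\le\ell .
\end{equation}

Let $x\in B_\xi$. Then $P(x)\ge1/2$ by \eqref{eq:lip}, $[P]_{x,n}\le c$ by \eqref{eq:cauchy}, and $\|u(x)\|\le c$. For any polynomial $f$, the Taylor polynomial of $f/P$ of order $\ell$ at $x$ is consequently of the form $\sum b_\alpha u^\alpha$ with $|b_\alpha|\le c[f]_{x,n}$. So $f$ and $\sum b_\alpha\phi_{\xi,\alpha}$ have the same derivatives up to order $\ell$ at $x$. Denoting the supremum in \eqref{eq:jet} by $M(x)$, we obtain
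\begin{equation}\label{eq:chain}
M(x)\le c\sum_{|\alpha|\le\ell}\CD\phi_{\xi,\alpha}(x)\le cM_n(\CD,x)\le cM_{2n}(\CD,x)\le cM(x).
\end{equation}
The last step uses $[f]_{x,n}\le c\|f\|_K$ for $f\in\Pi_{2n}$, which follows from \eqref{eq:cauchy}. Taking $\xi=x$ and $\beta=1$ proves \eqref{eq:jet}.

\emph{The upper bound in \eqref{eq:two}.} Let $(m_\xi)$ be the sequence on the right of \eqref{eq:two}. The balls $B_\xi$ cover $\Omega$ with bounded overlap, and $I_nf\sim I_nf(\xi)$ on $B_\xi$. Put $z_\xi=\mu(B_\xi)^{1/p}I_nf(\xi)$. By Proposition~\ref{prop:point} and \eqref{eq:jet},
$$
\|\CD f\|_{q,\nu}\le c\|(m_\xi z_\xi)\|_{l^q},\qquad\|(z_\xi)\|_{l^p}\le c\|I_nf\|_{p,\mu}\le c\|f\|_{p,\mu}.
$$
Multiplication by $(m_\xi)$ from $l^p$ to $l^q$ has norm $\|(m_\xi)\|_{l^s}$, which gives the bound.

\emph{The lower bound in \eqref{eq:two}.} Let $A<\infty$ be the left side of \eqref{eq:two}, and take $\beta=2\sigma/\min\{1,p\}$ in \eqref{eq:test}. For a fixed $\alpha$, numbers $b_\xi\ge0$ and signs $\epsilon_\xi=\pm1$, put
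$$
f_\epsilon=\sum_{\xi\in\Xi}\epsilon_\xi b_\xi\phi_{\xi,\alpha}.
$$
The second bound in \eqref{eq:schur} gives $|f_\epsilon|\le c\max_\xi b_\xi\,\omega_n(\xi,\cdot)^{-\beta/2}$. The first then gives $\|f_\epsilon\|_{p,\mu}^p\le c\sum b_\xi^p\mu(B_\xi)$.

Changing the sign $\epsilon_\xi$ changes $f_\epsilon$ by $\pm2b_\xi\phi_{\xi,\alpha}$. For each $x$ and $\xi$, the average of $(\CD f_\epsilon(x))^q$ over all signs is thus at least $\frac12(b_\xi\CD\phi_{\xi,\alpha}(x))^q$. We integrate against $\nu$, use the bounded overlap, sum over $\alpha$ and apply \eqref{eq:chain}. The result is
$$
\sum_\xi b_\xi^q\int_{B_\xi}M_n(\CD,x)^q\,d\nu(x)\le cA^q\Big(\sum_\xi b_\xi^p\mu(B_\xi)\Big)^{q/p}.
$$
Since the $b_\xi$ are arbitrary, $\|(m_\xi)\|_{l^s}\le cA$. \qed

\section{Bernstein inequalities on cones and polygons}

\subsection{Convex polytopes}
Let $\{a_i\}$ be a family of affine functions with $0\le a_i\le c$ on $K$ and $a_i(o)\ge1/c$ at the centroid. Suppose that every $a\in\CA$ is a finite nonnegative combination of the $a_i$ and the constant $1$. Evaluating at $o$ shows that the sum of the coefficients is bounded. The inequalities of Cauchy--Schwarz and Minkowski then give
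\begin{equation}\label{eq:gen}
N_r(x,v)\sim\sup_i\frac{|\partial_va_i|}{\sqrt{a_i(x)}+r},\qquad\rho(x,y)\sim\sup_i\big|\sqrt{a_i(x)}-\sqrt{a_i(y)}\big| .
\end{equation}
By Farkas' lemma, this applies to the functions that define the facets of a polytope. Hence $N_r(x,v)\sim(\phi_v(x)+r)^{-1}$ for fixed $v$, and Corollary~\ref{cor:polytope} follows from Theorem~\ref{thm:convex}.

\subsection{Proof of Theorem~\ref{thm:cone}}
By \eqref{eq:ext}, it suffices to compute the distance and $M_n$ on the solid cone. An affine function that is nonnegative there has the form $b_0(1-t)+b_1t-\la b,x\ra$ with $b_0\ge0$ and $b_1\ge\|b\|$. So \eqref{eq:gen} holds for the family consisting of $1-t$ and the functions $t-\la\xi,x\ra$, $\|\xi\|=1$.

\emph{The distance.} Consider two points $(tx',t)$ and $(sy',s)$ with $\|x'\|,\|y'\|\le1$. Put $X'=(x',\sqrt{1-\|x'\|^2})$, define $Y'$ likewise, and let
$$
b=\sup_{\|\xi\|=1}\big|\sqrt{1-\la\xi,x'\ra}-\sqrt{1-\la\xi,y'\ra}\big| .
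$$
Since $\sqrt{2-2\la\xi,x'\ra}=\|X'-(\xi,0)\|$, we have $b\le\|X'-Y'\|$. Conversely, $\|x'-y'\|\le2\sqrt2\,b$, and comparing the minima over $\xi$ gives $|\sqrt{1-\|x'\|}-\sqrt{1-\|y'\|}|\le b$. Hence $b\sim\|X'-Y'\|$.

Next, let $S=\sup_\xi|\sqrt{t-t\la\xi,x'\ra}-\sqrt{s-s\la\xi,y'\ra}|$. Minkowski's inequality for a pair $\pm\xi$ gives $|\sqrt t-\sqrt s|\le S$. Moreover,
$$
|S-\sqrt t\,b|\le\sqrt2\,|\sqrt t-\sqrt s|,\qquad|\sqrt t-(ts)^{1/4}|\le|\sqrt t-\sqrt s| .
$$
By Lemma~\ref{lem:dist} and \eqref{eq:gen}, it follows that
$$
\sd\sim|\sqrt t-\sqrt s|+|\sqrt{1-t}-\sqrt{1-s}|+(ts)^{1/4}\|X'-Y'\| .
$$
By \cite[Proposition 4.3]{X21}, the distances used in \cite{X23} on both domains are equivalent to this expression.

\emph{The norm.} Write $x=\|x\|\,e$ with $\|e\|=1$. For $v=(w,\tau)$, we claim that
\begin{equation}\label{eq:Ncone}
N_r((x,t),v)\sim\frac{|\tau|}{\sqrt{1-t}+r}+\frac{\|w\|}{\sqrt t+r}+\frac{|\tau-\la e,w\ra|}{\sqrt{t-\|x\|}+r}.
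\end{equation}
The lower bound follows from \eqref{eq:gen} on taking $\xi=e$ and $\xi=\pm w/\|w\|$. The upper bound follows from
$$
|\tau-\la\xi,w\ra|\le|\tau-\la e,w\ra|+\|\xi-e\|\|w\|,\qquad
t-\la\xi,x\ra\ge\max\{t-\|x\|,\tfrac t4\|\xi-e\|^2\}.
$$

For $v=(x/t,1)$ we have $D_t^\ell=\partial_v^\ell$, and \eqref{eq:Ncone} gives $N_r\sim(\varphi+r)^{-1}$. By \eqref{eq:point}, this proves the first part of \eqref{eq:coneM}.

For $v=(e_j,0)$, considering $\|x\|\le t/2$ and $\|x\|>t/2$ separately gives $N_0\sim1/\Psi_j$ in the interior. Since also $N_r\le c/r$, we have $N_r\le c(\Psi_j+r)^{-1}$ everywhere. So Theorem~\ref{thm:convex} yields \eqref{eq:c3} and the formula for $F_\Omega$.

\emph{Angular derivatives.} Let $\lambda=\lambda_{i,j}$ and $\kappa=(x_i^2+x_j^2)^{1/2}$. If $\kappa=0$, then $D_{i,j}^\ell f$ vanishes at the point, so assume $\kappa>0$. Let $\gamma(\theta)$ be the image of $(x,t)$ under rotation by $\theta$ in the $(x_i,x_j)$-plane. Then $D_{i,j}^\ell f(x,t)=(f\circ\gamma)^{(\ell)}(0)$. Moreover, $\gamma^{(k)}(0)=(w_k,0)$ with $\|w_k\|=\kappa$, where $\la x,w_k\ra=0$ for odd $k$ and $\la x,w_k\ra=\pm\kappa^2$ for even $k$. We claim that
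$$
nN_{1/n}\big((x,t),\gamma^{(k)}(0)\big)\le c\,(\lambda+\lambda^k),\qquad k\ge1 .
$$
In \eqref{eq:Ncone}, multiplied by $n$, the first term is zero and the second is $\lambda$. The third occurs only for even $k$. It is at most $2\lambda$ if $\|x\|\le t/2$. Otherwise it is at most $2n^2\kappa^2/t$, which is bounded by $8\lambda^2$ if $t\ge n^{-2}$ and by $4\lambda$ if $t\le n^{-2}$. This proves the claim.

By \eqref{eq:cauchy} and polarization, the $k$th differential of $f\in\Pi_n$ at vectors $v_1,\dots,v_k$ is bounded by $c\|f\|_K\prod_\iota nN_{1/n}((x,t),v_\iota)$. The chain rule now gives $M_n(D_{i,j}^\ell,(x,t))\le c(\lambda+\lambda^\ell)$.

For the reverse bound, let $g_k(y,s)=\la w_k,y-x\ra/\kappa$. By \eqref{eq:Ncone}, $[g_\ell]_{(x,t),n}\le c\kappa/\lambda$ and $[g_1^\ell]_{(x,t),n}\le c(\kappa/\lambda)^\ell$. At $(x,t)$ we have $D_{i,j}^\ell g_\ell=\kappa$ and $D_{i,j}^\ell(g_1^\ell)=\ell!\,\kappa^\ell$. By \eqref{eq:jet}, this proves the second part of \eqref{eq:coneM}.

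Finally, \eqref{eq:c1} and \eqref{eq:c2} follow from \eqref{eq:coneM}, \eqref{eq:jet} and Theorem~\ref{thm:transfer}. \qed

\subsection{Proof of Theorem~\ref{thm:polygon}}
By compactness, and since $\|x-y\|\le c\,\sd(x,y)$, it suffices to work near each point of $\Omega$, in convenient affine coordinates. We shall show that $\sd$ is locally equivalent to a continuous metric for which small balls are doubling. Large balls then have area bounded below, so the area is doubling.

\emph{Exterior discs.} Let $x=(x_1,x_2)\in\Omega$ with $x_2\ge0$. Suppose that the open disc with center $(x_1,-R)$ and radius $R\le1$ misses $\Omega$. Then
$$
g(y)=(y_1-x_1)^2+y_2^2+2Ry_2
$$
satisfies $0\le g\le C$ on $\Omega$. Using $1-2g/C$ in the definition of $\sd$, we get $|\sqrt{g(x)}-\sqrt{g(y)}|\le c\,\sd(x,y)$. Using $h(g/C)$ with $h$ from Lemma~\ref{lem:h} and letting $m\to\infty$, we get $|\partial_vg(x)|\le c\sqrt{g(x)}\,F_\Omega(x,v)$ when $x_2>0$. The derivative of $\sqrt{s^2+2Rs}$ is at least $\sqrt{R/(2s)}$. Therefore, for $y\in\Omega$ with $y_2\ge0$,
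\begin{equation}\label{eq:disc}
\sqrt R\,|\sqrt{x_2}-\sqrt{y_2}|\le c\,\sd(x,y),\qquad|v_2|\sqrt{R/x_2}\le cF_\Omega(x,v),
\end{equation}
the second bound holding for $x_2>0$. Linear polynomials give $\|v\|\le cF_\Omega(x,v)$.

\emph{Points other than reentrant vertices.} Near such a point, $\Omega$ coincides with a convex polygon $K\subset\Omega$. The inclusion gives $\sd_\Omega\le\sd_K$ and $F_\Omega\le F_K$. In a smaller neighborhood, the reverse bounds hold up to constants, by \eqref{eq:gen} and by \eqref{eq:disc} with a fixed $R$ for each edge through the point. Both assertions then follow from the convex case.

\emph{The factor at a reentrant vertex.} Choose coordinates in which $\Omega$ coincides on $[-3,3]^2$ with $\{y_1\ge0\text{ or }y_2\ge0\}$. Let $\|x\|\le1/2$. By symmetry assume $x_2\ge x_1$, so that $x_2\ge0$. With $x_1^-=\max\{-x_1,0\}$, the formula to be proved reads
\begin{equation}\label{eq:reflex}
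F_\Omega(x,v)\sim\|v\|+|v_2|\sqrt{x_1^-/x_2},\qquad x_2>0.
\end{equation}
The lower bound is \eqref{eq:disc} with $R=x_1^-$.

For the upper bound, Bernstein's inequality on a horizontal segment gives $F_\Omega(x,(1,0))\le1$. Near $x$, the line $x+s(1,-1)$ leaves $\Omega$ only for $x_2<s<-x_1$. If this interval is empty, then $F_\Omega(x,(1,-1))\le1$. Otherwise let $s_0$ be its midpoint and $\varepsilon$ its half-length. We use the Bernstein inequality on $E=[-1,-\varepsilon]\cup[\varepsilon,1]$ (see \cite{Ba,T}):
$$
|g'(s)|\le\frac{n|s|}{\sqrt{(1-s^2)(s^2-\varepsilon^2)}}\|g\|_E,\qquad\deg g\le n,\quad\varepsilon<|s|<1 .
$$
Apply it to $g(s)=f(x+(s+s_0)(1,-1))$ at $s=-s_0$. Since $s_0^2-\varepsilon^2=x_1^-x_2$ and $s_0\le x_1^-\le1/2$, we get $F_\Omega(x,(1,-1))\le c\sqrt{x_1^-/x_2}$. This proves \eqref{eq:reflex}.

\emph{The distance at a reentrant vertex.} Let $\theta\in[0,3\pi/2]$ be the polar angle measured from an edge. Write $\theta=\frac{3\pi}2\sin^2(\vartheta/2)$ with $\vartheta\in[0,\pi]$. Then
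$$
\Theta(x)=\|x\|(\cos\vartheta,\sin\vartheta)
$$
maps $\Omega\cap\{\|x\|\le1/2\}$ homeomorphically onto a half-disc. Since $d\theta/d\vartheta=\sqrt{\theta(3\pi/2-\theta)}$, the norm $\|D\Theta(x)v\|$ is equivalent to the right side of \eqref{eq:reflex} when $x_2\ge x_1$, and symmetrically otherwise. Integrating along the preimage of a segment and using Lemma~\ref{lem:sep}, we obtain $\sd(x,y)\le c\|\Theta x-\Theta y\|$.

For the reverse bound, assume again $x_2\ge x_1$. There are three cases.
\begin{itemize}
\item If $\|x-y\|\ge\|x\|/10$, then $\|\Theta x-\Theta y\|\le\|x\|+\|y\|\le21\|x-y\|$.
\item If $\|x-y\|<\|x\|/10$ and $x_2\ge\|x\|/5$, then $\|D\Theta\|\le c$ on $[x,y]$.
\item Otherwise $x_1\sim y_1\sim-\|x\|$ and $y_2\ge0$. Joining $x$ to $y$ by a vertical and a horizontal segment gives
$$
\|\Theta x-\Theta y\|\le c\big(\|x-y\|+\sqrt{x_1^-}\,|\sqrt{x_2}-\sqrt{y_2}|\big).
$$
\end{itemize}
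In each case, with \eqref{eq:disc} in the last one, $\|\Theta x-\Theta y\|\le c\,\sd(x,y)$.

Finally, $\Theta$ carries the area to a multiple of $u_2\|u\|^{-1}du$ on the upper half-plane. This measure gives the disc with center $u$ and radius $r$ a mass equivalent to $r^2(u_2+r)/(\|u\|+r)$, so it is doubling. \qed

\end{document}
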